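\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lev}{lev}
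\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Limiting distribution of lattice orbits in moduli spaces of discrete subgroups of any rank, and in general homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bersudsky and Xing found the limiting distribution, along Hilbert--Schmidt balls, of the orbits of a lattice $\Ga\le\SL(n,\R)$ in a moduli space of rank $n-1$ discrete subgroups of $\R^n$. We find it for every rank and every norm, with a power saving that is uniform in the starting point. The main tool is that averages over $\Ga$ and over the ambient group $G$ agree up to a power saving on every space $H\backslash G$ with $H$ non-discrete. We then treat all closed subgroups $H$ other than lattices. Either all the mass escapes, or none does and the averages are asymptotically almost periodic. Oscillation does occur. This disproves a conjecture of Gorodnik and Oh on compact homogeneous spaces, and we determine exactly when that conjecture holds for irreducible lattices in groups without compact factors.
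\end{abstract}

\section{Introduction}

Let $\Ga$ be a lattice in a Lie group $G$ and let $H\le G$ be closed. A basic problem is to describe how an orbit $x_0\Ga\subset H\backslash G$ is distributed when $\Ga$ is exhausted by growing balls. Ledrappier \cite{Led99} solved it for the punctured plane. Gorodnik and Weiss \cite{GW07} developed a general method, based on the duality between $\Ga$-orbits in $H\backslash G$ and $H$-orbits in $G/\Ga$; see also \cite{GN14}. Flag varieties were treated in \cite{Gor03,GO07}, and the case where $H$ is a lattice in \cite{Oh05,GW07}.

Motivated by the random walks of Sargent and Shapira \cite{SS19}, Bersudsky and Xing \cite{BX23} solved the problem for lattices in $\SL(n,\R)$ acting on a moduli space of discrete subgroups of $\R^n$. Their theorem is for rank $n-1$ and the Hilbert--Schmidt norm, and it has no rate. They identify the volume of skew balls in $H$ as the obstacle to other norms. The later papers \cite{BS25,BKL26} allow other ranks, but concern lattices in the smaller groups $\SO(n,1)$ and $\SL(2,\R)$. Here we remove the three restrictions of \cite{BX23}, and then also the restriction on the shape of $H$.

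We begin with $G=\SL(n,\R)$. Fix $1\le m\le n-1$ and any closed subgroup $\De\le\SL(m,\R)$, and let
\begin{equation}\label{eq:H}
H:=\left\{\begin{bmatrix}tq&0\\ *&*\end{bmatrix}\in G:\ t>0,\ q\in\De\right\}.
\end{equation}
Taking the first $m$ rows identifies $H\backslash G$ with the $m\times n$ matrices of rank $m$, modulo left multiplication by $\R_{>0}\De$. Given a norm $\|\cdot\|$ on $\Mat_n(\R)$, put $G_T:=\{g\in G:\|g\|\le T\}$ and
\begin{equation}\label{eq:mu}
\Ga_T:=\Ga\cap G_T,\qquad \mu_{T,x_0}:=\frac1{\#\Ga_T}\sum_{\gamma\in\Ga_T}\delta_{x_0\gamma}.
\end{equation}
The limit will come from singular matrices. Let $\lambda$ be the image of Lebesgue measure under
\[
\Mat_{(n-1)\times n}(\R)\times\R^{n-1}\ni(D,v)\longmapsto\begin{bmatrix}D\\ vD\end{bmatrix}.
\]
This is a bi-$G$-invariant Radon measure on $\{\det=0\}$, and $x_0\xi\in H\backslash G$ is defined for $\lambda$-almost every $\xi$ (Section \ref{sec:matrix}). Define
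\[
\nu_{x_0}(f):=\frac1{\lambda\{\|\xi\|\le1\}}\int_{\|\xi\|\le1}f(x_0\xi)\,d\lambda(\xi).
\]
We measure test functions by $\|f\|_{\Lip}:=\sup|f|+\sup_{x,W}|f(xe^W)-f(x)|/|W|$, where $W\neq0$ ranges over the Lie algebra $\g$. This is finite for smooth compactly supported $f$.

\begin{theorem}\label{thm:matrix}
Let $\Ga\le\SL(n,\R)$ be a lattice and let $\|\cdot\|$ be any norm on $\Mat_n(\R)$. There are $C,\delta>0$ such that for all $m$ and $\De$, all $x_0\in H\backslash G$, all $f$ and all $T$ with $\Ga_T\ne\emptyset$,
\[
|\mu_{T,x_0}(f)-\nu_{x_0}(f)|\le C\,T^{-\delta}\|f\|_{\Lip}.
\]
Suppose that the norm is the Hilbert--Schmidt norm and that $\De$ is discrete. Write $\tilde\eta=\diag(\eta,I_{n-m})$ and $x_0=H\tilde\eta_0k_0$, with $\eta_0\in\SL(m,\R)$ and $k_0\in\SO(n)$. Then, for suitably normalized Haar measures,
\begin{equation}\label{eq:HS}
\nu_{x_0}(f)=\int_{\SO(n)}\int_{\De\backslash\SL(m,\R)}f(H\tilde\eta k)\sum_{q\in\De}\frac1{\|\eta_0^{-1}q\eta\|^{m(n-1)}}\,d\eta\,dk .
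\end{equation}
\end{theorem}

When $n=m+1$ and $\De$ is a lattice, \eqref{eq:HS} is the measure of \cite{BX23}.

\begin{remark}
Maucourant \cite{Mau07} proved that the matrices $\gamma/T$, $\gamma\in\Ga_T$, have a limiting distribution. Since $\xi\mapsto x_0\xi$ is scale invariant and continuous almost everywhere, convergence without a rate can also be deduced from his theorem. We do not use this.
\end{remark}

We now pass to the general setting. Let $G$ be a connected semisimple Lie group with finite center and no compact factors. Let $\Ga$ be an irreducible lattice and $K$ a maximal compact subgroup. The sets $G_T$ will be one of the following:
\begin{itemize}
\item \emph{Riemannian balls} $\{g:d(K,Kg)\le\log T\}$, for an invariant Riemannian metric on $K\backslash G$;
\item if $G$ is simple, \emph{norm balls} $\{g:\|\tau(g)\|\le T\}$, where $\tau$ is a non-trivial finite-dimensional real representation and the norm is arbitrary.
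\end{itemize}
Define $\mu_{T,x_0}$ by \eqref{eq:mu}, and let $\bar\mu_{T,x_0}(f):=\vol(G_T)^{-1}\int_{G_T}f(x_0g)\,dg$.

\begin{theorem}\label{thm:compare}
There are $C,\delta>0$, depending only on $G$, $\Ga$ and the balls, such that for every closed non-discrete subgroup $H\le G$, all $x_0\in H\backslash G$, all $f$ and all $T$ with $\Ga_T\neq\emptyset$ and $\vol(G_T)>0$,
\[
|\mu_{T,x_0}(f)-\bar\mu_{T,x_0}(f)|\le C\,T^{-\delta}\|f\|_{\Lip}.
\]
\end{theorem}

The example $H=\Ga$ shows that non-discreteness cannot be dropped. The comparison of $\Ga$-sums with $G$-integrals is the theme of \cite{GW07}, and it is made effective for certain semisimple $H$ in \cite{LS24}. Those results rest on Ratner's theorems or their effective versions, and they also apply when the mass escapes. Theorem \ref{thm:compare} is informative when the mass does not escape, and its proof needs only mixing.

To describe the limits, write $G=K\exp(\fa^+)K$, where $\fa^+$ is a closed Weyl chamber, and let $\rho$ be half the sum of the positive roots, with multiplicities. For norm balls put
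\[
\cQ:=\{Y\in\fa^+:\chi(Y)\le1\text{ for all weights $\chi$ of }\tau\}.
\]
Let $\cF$ be the face of this compact polytope on which $\rho$ is maximal, and let $E$ be the linear span of $\cF$. For Riemannian balls put $E:=\fa$. Let $\fv^\pm$ be the sum of the root spaces $\g_{\pm\alpha}$ with $\alpha>0$ and $\alpha|_E\ne0$. Set
\[
V^\pm:=\exp\fv^\pm,\qquad R:=\exp(E)\,V^-.
\]
For a matrix norm on $\SL(n,\R)$ we have $\cF=\{\diag(1,\dots,1,1-n)\}$, and $R$ is the identity component of the group studied in \cite{BX23}.

\begin{theorem}\label{thm:all}
Let $H\le G$ be any closed subgroup which is not a lattice.
\begin{enumerate}
\item If $H\backslash G$ carries no $R$-invariant probability measure, then $\mu_{T,x_0}(f)\to0$ for all $x_0$ and all $f\in C_c(H\backslash G)$.
\item If it carries one, then every orbit $x_0\Ga$ is dense. Moreover there are probability measures $\nu_{x_0,t}$, $t\in\R$, independent of $\Ga$, such that for every $f\in C_c(H\backslash G)$ the function $t\mapsto\nu_{x_0,t}(f)$ is almost periodic in the sense of Bohr, and
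\[
\mu_{T,x_0}(f)-\nu_{x_0,\log T}(f)\longrightarrow0 .
\]
\item If $H\supseteq R$, then $\mu_{T,x_0}$ converges to the probability measure \eqref{eq:containsR}.
\end{enumerate}
\end{theorem}

\subsection{Main motivating example: $m$-lattices in $n$-space}

Take $\De=\SL(m,\Z)$ in \eqref{eq:H}. Then $H\backslash G$ is the space $X_{m,n}$ of oriented rank $m$ discrete subgroups of $\R^n$ up to homothety. For any lattice $\De$, the space $H\backslash G$ is a bundle over the oriented Grassmannian with fiber $\De\backslash\SL(m,\R)$, and each fiber has a Haar probability measure. In \eqref{eq:HS} this measure is weighted by a series which depends on $x_0$. The next theorem shows that the weight disappears for many other balls. Here $\fa^+$ consists of the matrices $\diag(Y_1,\dots,Y_n)$ of trace zero with $Y_1\ge\dots\ge Y_n$.

\begin{theorem}\label{thm:fibers}
Let $G=\SL(n,\R)$, let $2\le m\le n-1$, and let $H$ be as in \eqref{eq:H} with $\De$ a lattice. For every family of balls as above and every $x_0$, the measures $\mu_{T,x_0}$ converge to a probability measure.
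\begin{enumerate}
\item If $Y_1=\dots=Y_m$ on $E$, the limit is given by \eqref{eq:containsR}.
\item Otherwise, the conditional measures of the limit on the fibers are the Haar measures. If in addition the balls are right $\SO(n)$-invariant, the limit is $\SO(n)$-invariant and independent of $x_0$.
\end{enumerate}
\end{theorem}

For example, ordering $\Ga$ by $\|\gamma\|$ gives the first case. Ordering it by $\|\gamma^{-1}\|$, for which $\cF=\{\diag(n-1,-1,\dots,-1)\}$, or by Riemannian distance, gives the second.

\subsection{Compact homogeneous spaces}

Gorodnik and Oh \cite[Conjecture 1.8]{GO07} conjectured that, on every compact homogeneous space of a semisimple group, the dense orbits of a lattice equidistribute along Riemannian balls with respect to a smooth measure. They proved this when $H$ contains a maximal connected split solvable subgroup, and when $H$ is discrete \cite[Corollary 1.7 and Theorem 1.9]{GO07}.

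Let $P_0=MAN^-$ be the minimal parabolic subgroup defined by the negative roots. For real $c\ne0$ put
\[
H_c:=M\,\{e^Y:Y\in\fa,\ e^{\ii c\rho(Y)}=1\}\,N^- .
\]
The space $H_c\backslash G$ is a circle bundle over $P_0\backslash G$.

\begin{theorem}\label{thm:GO}
Let $H\le G$ be closed, cocompact and non-discrete, and use Riemannian balls. Then all $\Ga$-orbits in $H\backslash G$ are dense.
\begin{enumerate}
\item If $H$ is not conjugate to a subgroup of any $H_c$, then there is a smooth probability measure $\nu$ such that $\mu_{T,x_0}\to\nu$ for every $x_0$.
\item If $H$ is conjugate to a subgroup of some $H_c$, then there is $x_0$ for which $\mu_{T,x_0}$ does not converge.
\end{enumerate}
\end{theorem}

Thus the conjecture fails for every $G$ and $\Ga$ under consideration, and the $H_c$ account for all failures. The simplest counterexample is $\SL(2,\Z)$ acting on the torus $(\R^2\smallsetminus\{0\})/2^{\Z}$.

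\begin{remark}
We do not determine the best exponent $\delta$, and we claim no rate in Theorems \ref{thm:all}, \ref{thm:fibers} and \ref{thm:GO}. Reducible lattices and groups with compact factors are not treated.
\end{remark}

\subsection{Paper organization}

Unlike \cite{BX23}, we estimate no balls in $H$. Section \ref{sec:vol} contains volume estimates for balls in $G$. Section \ref{sec:equi} proves Theorem \ref{thm:compare}, which reduces the other theorems to the study of $\bar\mu_{T,x_0}$. That study is carried out in Section \ref{sec:limit}.

\section*{Notations and conventions}

Let $d=\dim G$, and let $\g=\bigoplus\g_i$ be the decomposition into simple ideals. Let $\theta$ be the Cartan involution. We use the inner product $\langle X,X'\rangle=-B(X,\theta X')$, where $B$ is a positive multiple of the Killing form on each $\g_i$. For Riemannian balls $B$ is the form defining the metric. We write $\|\Ad g\|$ and $\|\Ad g\|_i$ for the operator norms on $\g$ and $\g_i$; they are unchanged when $g$ is inverted.

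Put $\cO_\e=\{e^W:|W|<\e\}$. Haar measure is normalized so that $\vol(\Ga\backslash G)=1$. For small $\e$ we fix smooth probability densities $\psi_\e$ supported in $\cO_\e$, whose derivatives of order $j$ are $O(\e^{-d-j})$. Implied constants depend only on $G$, $\Ga$ and the balls unless the context says otherwise. Throughout, $T$ is large and $t=\log T$.

\section{Volume estimates of expanding balls in $G$}\label{sec:vol}

We need two facts about the balls. Both are essentially known: see \cite{GN10} for regularity and \cite{GW07,Mau07} for volume asymptotics. We prove them in the form we need.

For Riemannian balls put $\cQ=\{Y\in\fa^+:|Y|\le1\}$ and $\cF=\{Y_0\}$, where $Y_0$ is the point of $\cQ$ maximizing $\rho$. It lies in the interior of $\fa^+$. For norm balls let $Y_0$ be a point in the relative interior of $\cF$. In both cases put $E^+=E\cap\fa^+$.

\begin{proposition}\label{prop:reg}
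There are $C,c>0$ such that for large $T$ and $0<\e\le1$:
\begin{enumerate}
\item $\cO_\e G_T\cO_\e\subseteq G_{e^{C\e}T}$ and $\vol(G_{e^\e T})\le(1+C\e)\vol(G_T)$;
\item $\vol\{g\in G_T:\min_i\|\Ad g\|_i<T^c\}\ll T^{-c}\vol(G_T)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:shape}
There are probability measures $\omega_T$ on $E$, and a probability measure $\beta$ on $K\times\fa\times K$ with absolutely continuous first marginal, with the following properties as $T\to\infty$.
\begin{enumerate}
\item Uniformly over measurable functions $F$ with $|F|\le1$,
\[
\frac1{\vol(G_T)}\int_{G_T}F(g)\,dg=\iint F(k_1e^Ye^Zk_2)\,d\omega_T(Y)\,d\beta(k_1,Z,k_2)+o(1).
\]
\item $\omega_T(E^+)\to1$, and $|\chi(Y)|\to\infty$ in $\omega_T$-probability for every non-zero $\chi\in E^*$.
\item Put $\hat\omega_T(\chi)=\int e^{\ii\chi}d\omega_T$. If $\chi\notin\R\rho|_E$ then $\hat\omega_T(\chi)\to0$. For $c\in\R$ we have $\hat\omega_T(c\rho)=a(c)\,T^{\ii c\rho(Y_0)}$, where $a(c)\ne0$ is independent of $T$.
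\end{enumerate}
\end{proposition}

In the coordinates $g=k_1e^Yk_2$, $Y\in\fa^+$, Haar measure is a multiple of
\[
J(Y)\,dk_1\,dY\,dk_2,\qquad J(Y)=e^{2\rho(Y)}\prod_{\alpha>0}(1-e^{-2\alpha(Y)})^{\dim\g_\alpha}.
\]
For norm balls, write $\tau(k_1e^Yk_2)=\sum_\chi e^{\chi(Y)}\tau_\chi$. Here $\tau_\chi=\tau(k_1)\mathrm{pr}_\chi\tau(k_2)$, and $\mathrm{pr}_\chi$ is the projection to the weight space. Uniformly in $k_1,k_2$ we have $\|\sum c_\chi\tau_\chi\|\asymp\max|c_\chi|$.

\subsection{Proving Proposition \ref{prop:shape}}

\emph{Norm balls.} Let $I$ be the set of simple roots vanishing on $\cF$, and $\mathcal W$ the set of weights equal to $1$ on $\cF$. Write the affine hull of $\cF$ as $Y_0+E_0$, and choose a complement $\mathfrak z\ni Y_0$ of $E_0$ in $\fa$. Write points of $\fa$ as $tY+Z$ with $Y\in Y_0+E_0$ and $Z\in\mathfrak z$. In the coordinates $(k_1,Y,Z,k_2)$, the density of Haar measure on $G_T$ is a constant multiple of $T^{2\rho(Y_0)}t^{\dim\cF}$ times
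\begin{equation}\label{eq:density}
e^{2\rho(Z)}\prod_{\alpha>0}\bigl(1-e^{-2\alpha(tY+Z)}\bigr)^{\dim\g_\alpha}\,\mathbf 1\bigl[tY+Z\in\fa^+\bigr]\,\mathbf 1\Bigl[\bigl\|\textstyle\sum_\chi T^{\chi(Y)-1}e^{\chi(Z)}\tau_\chi\bigr\|\le1\Bigr].
\end{equation}
If $Y\notin\cF$, this is eventually zero. If $Y$ is in the relative interior of $\cF$, it converges to
\begin{equation}\label{eq:beta}
e^{2\rho(Z)}\prod_{\alpha>0,\ \alpha|_E=0}\bigl(1-e^{-2\alpha(Z)}\bigr)^{\dim\g_\alpha}\,\mathbf 1\bigl[\alpha(Z)\ge0\ \forall\alpha\in I\bigr]\,\mathbf 1\Bigl[\bigl\|\textstyle\sum_{\chi\in\mathcal W}e^{\chi(Z)}\tau_\chi\bigr\|\le1\Bigr],
\end{equation}
unless the last norm equals $1$. Replacing $Z$ by $Z+sY_0$ multiplies that norm by $e^s$. So the exceptional set is null, and \eqref{eq:beta} is positive on a set of positive measure.

On the support of \eqref{eq:density} we have $tY+Z\in(t+C)\cQ$. Hence $Y$ is bounded, and $Z-CY_0$ lies in the closed cone
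\[
\{Z'\in\mathfrak z:\alpha(Z')\ge0\ \forall\alpha\in I,\ \chi(Z')\le0\ \forall\chi\in\mathcal W\}.
\]
If $Z'\ne0$ is in this cone, then $Y_0+sZ'\in\cQ\smallsetminus\cF$ for small $s>0$, so $\rho(Z')<0$. Thus $e^{2\rho}$ is integrable on the cone, and \eqref{eq:density} converges in $L^1$ by dominated convergence.

This gives (1), with $\beta$ proportional to \eqref{eq:beta} and $\omega_T$ the normalized Lebesgue measure on $t\cF$. A non-zero $\chi\in E^*$ is non-zero almost everywhere on $\cF$, which gives (2). It is constant on $\cF$ exactly when $\chi\in\R\rho|_E$. So (3) follows from the Riemann--Lebesgue lemma, with $a(c)=1$.

\emph{Riemannian balls.} Write $Y=(t-s)Y_0+\sqrt t\,W$ with $W\perp Y_0$. The condition $|Y|\le t$ becomes $|W|^2\le2s-s^2/t$. After rescaling by a function of $T$, the density of $(s,W)$ is dominated by
\[
e^{-2\rho(Y_0)s}\,\mathbf 1\bigl[|W|^2\le2s\bigr]
\]
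and converges to it almost everywhere. Let $\omega_T$ be the law of $Y$ when $(s,W)$ has this limiting density, normalized, and let $\beta=dk_1\otimes\delta_0\otimes dk_2$. Then (1) and (2) hold. The first part of (3) is the Riemann--Lebesgue lemma in $W$. The variable $s$ has a Gamma distribution, which gives $a(c)=(1+\ii c/2)^{-(\dim\fa+1)/2}$. \qed

\medskip
In both cases the computation also shows that $\vol(G_T)\gg T^{2\rho(Y_0)}$.

\subsection{Proving Proposition \ref{prop:reg}}

The inclusion in (1) is immediate. For the volume bound fix $k_1,k_2$ and a unit vector $Y\in\fa^+$, and consider the ray $g(r)=k_1e^{rY}k_2$. For norm balls put $\chi_*=\max_\chi\chi(Y)$, so that $\chi_*\gg1$. Then
\[
\frac{d}{dr}\tau(g(r))-\chi_*\tau(g(r))=\sum_\chi(\chi(Y)-\chi_*)e^{r\chi(Y)}\tau_\chi=O(e^{r\chi_*}/r).
\]
So $\frac d{dr}\log\|\tau(g(r))\|=\chi_*+O(1/r)$ almost everywhere. It follows that for large $T$ the ray meets $G_T$ in an interval $[0,r_T]$, and that $r_{e^\e T}\le r_T+O(\e)$. The same is trivially true for Riemannian balls. The radial density $r^{\dim\fa-1}J(rY)$ changes by a bounded factor on intervals of bounded length in $[1,\infty)$. Hence its integral over $[r_T,r_{e^\e T}]$ is $O(\e)$ times its integral over $[r_T-1,r_T]$. Integrating over the rays proves (1).

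Suppose that $g=k_1e^Yk_2\in G_T$ and $\|\Ad g\|_i<T^c$. Then $Y/t$ is within $O(1/t)$ of $\cQ$, and its component in $\g_i$ is $O(c)$. Every point of $\cF$ has a non-zero component in every $\g_i$. By compactness there is $c'>0$ such that $\rho(Y/t)\le\rho(Y_0)-c'$ for all small $c$ and large $T$. These $g$ therefore have total volume $O(t^{\dim\fa}T^{2\rho(Y_0)-2c'})$. This proves (2). \qed

\section{Equidistribution along weighted balls}\label{sec:equi}

Let $\|\phi\|_{C^p}$ be the supremum of the derivatives of $\phi:\Ga\backslash G\to\R$ of order at most $p$ along left-invariant vector fields. The space $\Ga\backslash G$ has a strong spectral gap (see \cite{KS09}). Hence, by \cite[\S2.4]{KM96}, there are $\kappa\in(0,1)$ and $p\ge1$ such that for smooth $\phi_1,\phi_2$,
\begin{equation}\label{eq:mix}
\Bigl|\int\phi_1(x)\phi_2(xg)\,dx-\int\phi_1\int\phi_2\Bigr|\ll\|\Ad g\|^{-\kappa}\|\phi_1\|_{C^p}\|\phi_2\|_{C^p}.
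\end{equation}
Put $\Psi_\e(\Ga g)=\sum_{\gamma}\psi_\e(\gamma^{-1}g)$. It has integral $1$, and $\|\Psi_\e\|_{C^p}\ll\e^{-d-p}$. Taking $\phi_1=\Psi_\e$ gives
\begin{equation}\label{eq:mix2}
\int_G\psi_\e(b)\phi(\Ga bg)\,db=\int\phi+O\bigl(\e^{-d-p}\|\Ad g\|^{-\kappa}\|\phi\|_{C^p}\bigr).
\end{equation}

The key estimate allows a weight $F$ with no regularity at all.

\begin{proposition}\label{prop:key}
There is $\delta_1>0$ with the following property. Let $X\in\g$ be a unit vector, and let $F:G\to[-1,1]$ be measurable with $F(e^{sX}g)=F(g)$ for all $s$ and $g$. Then for every smooth $\phi$ of mean zero on $\Ga\backslash G$,
\[
\Bigl|\int_{G_T}F(g)\phi(\Ga g)\,dg\Bigr|\ll T^{-\delta_1}\vol(G_T)\|\phi\|_{C^p},
\]
uniformly in $X$ and $F$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:compare} assuming Proposition \ref{prop:key}]
We use the smoothing argument of \cite{DRS93,EM93}. We may assume that $0\le f\le1$ and $\|f\|_{\Lip}\le1$. The stabilizer of $x_0$ has positive dimension, so $F(g)=f(x_0g)$ satisfies the hypothesis of Proposition \ref{prop:key} for some $X$.

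For $b\in\cO_\e$ we have $|F(\gamma b)-F(\gamma)|\le\e$. Put $T^\pm=e^{\pm C\e}T$. Unfolding $\Psi_\e$ and using Proposition \ref{prop:reg}(1), we get
\[
\int_{G_{T^-}}(F(g)-\e)\Psi_\e(\Ga g)\,dg\le\sum_{\gamma\in\Ga_T}F(\gamma)\le\int_{G_{T^+}}(F(g)+\e)\Psi_\e(\Ga g)\,dg .
\]
Apply Proposition \ref{prop:key} with $\phi=\Psi_\e-1$ to the weights $F$ and $1$. Both integrals are then equal to
\[
\int_{G_T}F+O\bigl((\e+\e^{-d-p}T^{-\delta_1})\vol(G_T)\bigr).
\]
Take $\e=T^{-\delta}$ with $\delta=\delta_1/(d+p+1)$. The case $f=1$ gives $\#\Ga_T=(1+O(T^{-\delta}))\vol(G_T)$, and the theorem follows. Bounded $T$ are covered by enlarging $C$.
\end{proof}

The idea behind Proposition \ref{prop:key} is that a very short segment $e^{sX}g$ equals $g\exp(s\Ad(g^{-1})X)$. For most $g$ this is a long, almost unipotent segment on the right. The weight is constant along it, while $\phi$ oscillates. We remove the weight by the Cauchy--Schwarz inequality, in the spirit of Venkatesh's method for twisted horocycle averages \cite{Ven10}.

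\subsection{Two lemmata on the adjoint action}

\begin{lemma}\label{lem:unip}
Let $W\in\g$, and suppose that the eigenvalues of $\ad W$ have modulus at most $1$. Then
\[
|W|^{1/d}\ll\|\Ad e^W\|\ll(1+|W|)^d .
\]
Moreover $|\phi(xe^{W'})-\phi(xe^W)|\ll(1+|W|)^d|W'-W|\,\|\phi\|_{C^1}$ for all $W'\in\g$.
\end{lemma}

\begin{proof}
Let $u$ be holomorphic near a fixed compact set containing the spectrum of a $d\times d$ matrix $\xi$. Cauchy's formula and Cramer's rule give $\|u(\xi)\|\ll(1+\|\xi\|)^{d-1}$. Apply this with $u=\exp$, $\xi=\ad W$, and with $u=\log$, $\xi=\Ad e^W$. This proves the first claim. For the second, the path $s\mapsto xe^{sW'}e^{(1-s)W}$ has velocity $\Ad(e^{-(1-s)W})(W'-W)$.
\end{proof}

For a unit vector $X=\sum X_i$ put $N_X(g)=\max_i|X_i|\,\|\Ad g\|_i$. Then $N_X(g)\gg\min_i\|\Ad g\|_i$.

\begin{lemma}\label{lem:remez}
There is $c_1>0$ such that for all unit vectors $X$ and all $0<u<1$,
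\[
\vol\{g\in G_T:|\Ad(g^{-1})X|<uN_X(g)\}\ll u^{c_1}\vol(G_T).
\]
\end{lemma}

\begin{proof}
The ideals $\g_i$ are orthogonal, so it suffices to treat $X\in\g_i$. Let $\mathcal B$ be the set in question. The $\ad$-nilpotent elements span $\g$, so we may choose a basis $W_1,\dots,W_d$ among them. Put $b(s)=e^{s_1W_1}\cdots e^{s_dW_d}$ for $s\in[0,1]^d$.

For unit vectors $X,X'\in\g_i$, the function $s\mapsto\langle\Ad(b(s)^{-1})X,X'\rangle$ is a polynomial of bounded degree. It is non-zero, because the image of $b$ has interior and $G$ acts analytically and irreducibly on $\g_i$. By compactness its supremum is $\gg1$, uniformly in $X$ and $X'$. By the Remez inequality \cite{BG73}, its modulus is $O(u)$ only on a set of measure $O(u^{c_1})$.

Given $g$, choose $X'$ such that $|\Ad(g^{-1})W|\ge\|\Ad g\|_i\,|\langle W,X'\rangle|$ for all $W\in\g_i$. Since $\|\Ad(b(s)g)\|_i\ll\|\Ad g\|_i$, the set $\{s:b(s)g\in\mathcal B\}$ has measure $O(u^{c_1})$. It is empty unless $g\in G_{CT}$. By Fubini's theorem and Proposition \ref{prop:reg}(1),
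\[
\vol(\mathcal B)=\int_{[0,1]^d}\vol\{g:b(s)g\in\mathcal B\}\,ds\ll u^{c_1}\vol(G_{CT})\ll u^{c_1}\vol(G_T).\qedhere
\]
\end{proof}

\subsection{Proving Proposition \ref{prop:key}}

Assume that $\|\phi\|_{C^p}=1$. Put $\ell=T^a$ and $\eta=\ell^{-d-2}$, where $a>0$ is small and will be chosen at the end. By Proposition \ref{prop:reg}(1),
\[
\int_{G_T}F(g)\phi(\Ga g)\,dg=\int_{G_T}\mathcal I(g)\,dg+O(\eta\vol(G_T)),\qquad\mathcal I(g):=\int_G\psi_\eta(b)F(bg)\phi(\Ga bg)\,db .
\]
Call $g$ \emph{good} if $\min_i\|\Ad g\|_i\ge T^c$ and $|\Ad(g^{-1})X|\ge\ell^{-1/2}N_X(g)$. By Proposition \ref{prop:reg}(2) and Lemma \ref{lem:remez}, the other elements form a proportion $O(T^{-c}+\ell^{-c_1/2})$ of $G_T$. As $|\mathcal I|\le1$, it suffices to bound $\mathcal I(g)$ for good $g$.

Fix a good $g$ and put $\sigma=\ell/N_X(g)$, so that $\sigma\ll\ell T^{-c}$. For $s\in[0,1]$, substitute $e^{s\sigma X}b$ for $b$ in $\mathcal I(g)$. This leaves $F(bg)$ unchanged, and it changes $\psi_\eta$ by $O(\sigma\eta^{-d-1})$ in $L^1$. Averaging over $s$,
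\[
\mathcal I(g)=\int_G\psi_\eta(b)F(bg)\int_0^1\phi(\Ga bg\,e^{sW_b})\,ds\,db+O(\sigma\eta^{-d-1}),\qquad W_b:=\sigma\Ad(g^{-1}b^{-1})X .
\]
Let $W=W_e$. Then $\ell^{1/2}\le|W|\ll\ell$, and $|W_b-W|\ll\ell\eta$ for $b\in\cO_\eta$. The eigenvalues of $\ad W$ are those of $\sigma\ad X$, so they have modulus at most $1$ for large $T$. Put
\[
\bar\phi(x)=\int_0^1\phi(xe^{sW})\,ds .
\]
By Lemma \ref{lem:unip}, the inner integral above is $\bar\phi(\Ga bg)+O(\ell^{d+1}\eta)$, and $\|\bar\phi^2\|_{C^p}\ll\ell^{2dp}$. The Cauchy--Schwarz inequality and \eqref{eq:mix2} give
\[
|\mathcal I(g)|\ll\Bigl(\int_{\Ga\backslash G}\bar\phi^2+\eta^{-d-p}\ell^{2dp}T^{-c\kappa}\Bigr)^{1/2}+\ell^{-1}+\ell T^{-c}\eta^{-d-1}.
\]
Finally, \eqref{eq:mix} and the lower bound in Lemma \ref{lem:unip} give
\[
\int_{\Ga\backslash G}\bar\phi^2\ll\int_0^1\!\!\int_0^1\bigl(|s-s'|\,\ell^{1/2}\bigr)^{-\kappa/d}ds\,ds'\ll\ell^{-\kappa/2d}.
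\]
If $a$ is small enough in terms of $c,\kappa,d,p$, every error term is bounded by a negative power of $T$. \qed

\section{The limiting measure on $H\backslash G$}\label{sec:limit}

By Theorem \ref{thm:compare} and uniform approximation, $\mu_{T,x_0}(f)-\bar\mu_{T,x_0}(f)\to0$ whenever $H$ is non-discrete and $f\in C_c(H\backslash G)$. We now study $\bar\mu_{T,x_0}$.

\subsection{Matrix norms: proof of Theorem \ref{thm:matrix}}\label{sec:matrix}

For an $(n-1)\times n$ matrix $D$ of full rank put $\cov(D)=\sqrt{\det(D\,{}^tD)}$. Let $D^\perp$ be the row vector orthogonal to the rows of $D$ which completes $D$ to a matrix of determinant one. Its length is $1/\cov(D)$. Put
\[
\xi_s(D,v)=\begin{bmatrix}D\\ vD+sD^\perp\end{bmatrix}.
\]
This matrix has determinant $s$, and $(D,v,s)\mapsto\xi_s(D,v)$ preserves Lebesgue measure. Let $\lambda_s$ be the image of $dD\,dv$ under $\xi_s$, so that $\lambda_0=\lambda$.

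The number $\cov(D)$ is the product of the distances from each row to the span of the preceding rows. These spans have codimension at least two, so $\cov(D)^{-3/2}$ is locally integrable. Hence, for fixed $C$ and all $u>0$,
\begin{equation}\label{eq:smallcov}
\operatorname{Leb}\{(D,v):|D|,|vD|\le C,\ \cov(D)<u\}\ll\int_{|D|\le C,\ \cov(D)<u}\frac{dD}{\cov(D)}\ll u^{1/2}.
\end{equation}
Since $|vD|\le|vD+sD^\perp|$, each $\lambda_s$ is Radon. By dominated convergence it depends continuously on $s$ in the weak-$*$ topology. Lebesgue measure and the determinant are bi-$G$-invariant, so each $\lambda_s$ is too. In particular $\lambda_1$ is a Haar measure on $G$. Also $\lambda$ is homogeneous of degree $n(n-1)$.

Write $x_0=H\tilde\eta_0k_0$ and substitute $k_0^{-1}\xi$ for $\xi$. The norm becomes $\|\xi\|'=\|k_0^{-1}\xi\|$, which is comparable to the Euclidean norm uniformly in $k_0$. The point $x_0k_0^{-1}\xi_s(D,v)$ is the class of $\eta_0D_m$, where $D_m$ consists of the first $m$ rows of $D$. So the value of $f$ at this point is a scale-invariant function $\tilde f(D)$. Replacing $D$ by $TD$ gives
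\[
\int_{G_T}f(x_0g)\,d\lambda_1(g)=T^{n(n-1)}\iint\tilde f(D)\,\mathbf 1\bigl[\|\xi_{T^{-n}}(D,v)\|'\le1\bigr]\,dD\,dv .
\]
We compare this indicator with the one for $\xi_0$. The region $\cov(D)<u$ contributes $O(u^{1/2})$, by \eqref{eq:smallcov}. Elsewhere $\xi_{T^{-n}}-\xi_0=O(T^{-n}/u)$, so the indicators differ only where $\|\xi_0\|'=1+O(T^{-n}/u)$. By homogeneity that set has measure $O(T^{-n}/u)$. Taking $u=T^{-2n/3}$, we obtain
\[
|\bar\mu_{T,x_0}(f)-\nu_{x_0}(f)|\ll T^{-n/3}\sup|f|,
\]
uniformly in $m$, $\De$ and $x_0$. Theorem \ref{thm:compare} now gives the first assertion.

For the Hilbert--Schmidt norm, homogeneity lets us replace the indicator of the unit ball by $e^{-\|\xi\|^2}$. Integrating over $v$ leaves the weight $e^{-\|D\|^2}/\cov(D)$, up to a constant. Now $\cov(D)$ is $\cov(D_m)$ times the covolume of the projections of the other rows to the orthogonal complement of the rows of $D_m$. Integrating over those rows therefore leaves a constant multiple of $e^{-\|D_m\|^2}/\cov(D_m)$.

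Write $D_m=[r\eta,\,0]\,k$ with $r>0$, $\eta\in\SL(m,\R)$ and $k\in\SO(n)$. Then $dD_m$ is proportional to $r^{mn}\frac{dr}r\,d\eta\,dk$, and $\cov(D_m)=r^m$. The integral over $r$ is a constant multiple of $\|\eta\|^{-m(n-1)}$. Substituting $\eta_0^{-1}\eta$ for $\eta$ and folding over $\De$ gives \eqref{eq:HS}. \qed

\subsection{Reduction to a fiber}

Let $L$ be the centralizer of $E$ in $G$. The open set $V^-LV^+$ has full measure in $G$, and we write $\lev(g)$ for the $L$-component of its element $g$.

We say that a convergence holds \emph{generically} if there is a finite set $\mathcal S\subset E^*\smallsetminus\{0\}$ such that it holds as $\min_{\chi\in\mathcal S}|\chi(Y)|\to\infty$ with $Y\in E^+$. For example, $e^{-Y}ve^Y\to e$ generically for each $v\in V^+$. By Proposition \ref{prop:shape}(2), if a bounded function tends to zero generically, then its $\omega_T$-integral tends to zero.

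\begin{proof}[Proof of Theorem \ref{thm:all}(3)]
Let $H\supseteq R$ and $x_0=Hg_0$. For almost every $k_1\in K$ we can write $g_0k_1=v^-lv^+$. Then $x_0k_1e^Y=Hl\,(e^{-Y}v^+e^Y)$, which tends to $Hl$ generically. By Proposition \ref{prop:shape}(1), $\bar\mu_{T,x_0}$ converges to the measure
\begin{equation}\label{eq:containsR}
f\longmapsto\int f\bigl(H\lev(g_0k_1)\,e^Zk_2\bigr)\,d\beta(k_1,Z,k_2).\qedhere
\end{equation}
\end{proof}

In general, let $Q\supseteq R$ be a closed subgroup such that $\cZ=(H\cap Q)\backslash Q$ is closed in $H\backslash G$. Let $m_\cZ$ be a smooth positive measure on $\cZ$. For a function $\varphi$ on $\cZ$ put
\[
\Pi_T\varphi(z)=\int\varphi(ze^Y)\,d\omega_T(Y).
\]

\begin{lemma}\label{lem:fiber}
Given $x_0$ and $\e>0$, there are a probability space $(\Omega,dw)$, and measurable families of elements $h_w\in LK$ and of probability densities $\phi_w\in L^1(m_\cZ)$, with the following property. Let $f$ be bounded on $H\backslash G$ and uniformly continuous under right translations, and put $f_w(z)=f(zh_w)$. Then
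\[
\limsup_{T\to\infty}\Bigl|\bar\mu_{T,x_0}(f)-\int_\Omega\int_\cZ\phi_w\,\Pi_Tf_w\,dm_\cZ\,dw\Bigr|\le\e\sup|f| .
\]
\end{lemma}

\begin{proof}
Let $x_0=Hg_0$. In the integral defining $\bar\mu_{T,x_0}(f)$, replace $g$ by $bg$, where $b$ has density $\psi_{\e'}$. By Proposition \ref{prop:reg}(1), this costs at most $\e\sup|f|$ if $\e'$ is small. By Proposition \ref{prop:shape}(1), we may then replace $g$ by $k_1e^Ye^Zk_2$.

For fixed $k_1$, the law of $g_0bk_1$ is absolutely continuous on $G$. Since $V^-\subseteq Q$, the product map $Q\times L\times V^+\to G$ takes the Haar measure class onto the Haar measure class. So we can write $g_0bk_1=qlv$, where $(q,l,v)$ has an absolutely continuous law depending measurably on $k_1$. Now
\[
Hqlv\,e^Ye^Zk_2=Hqe^Y\,l\,(e^{-Y}ve^Y)\,e^Zk_2 ,
\]
and deleting the factor $e^{-Y}ve^Y$ changes the average by $o(1)$. Take $w=(k_1,Z,k_2,l)$ and $h_w=le^Zk_2$, and let $\phi_w$ be the conditional density of $Hq$ given $w$.
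\end{proof}

Let $S$ be the closed subgroup generated by $\exp(\q\cap\fv^+)$ and $V^-$, where $\q$ is the Lie algebra of $Q$. We have $\q=\fv^-\oplus(\q\cap\mathfrak l)\oplus(\q\cap\fv^+)$. Hence $S$ is normal in $Q^\circ$, and the image of $\exp E$ is central in $Q^\circ/S$. The next lemma is the usual Mautner argument, as in \cite{HM79}.

\begin{lemma}\label{lem:mautner}
Let $\pi$ be a unitary representation of $Q$ on $\cH$. Then $\pi(e^Y)\to0$ weakly on $(\cH^S)^\perp$, generically.
\end{lemma}

\begin{proof}
Let $\mathsf A$ be a weak limit of $\pi(e^{Y_j})$, where $Y_j\in E^+$ and $\gamma(Y_j)\to\infty$ for every weight $\gamma$ of $E$ in $\fv^+$. For $v\in\exp(\q\cap\fv^+)$ we have $e^{-Y_j}ve^{Y_j}\to e$, so $\pi(v)\mathsf A=\mathsf A$. Likewise $\pi(v)\mathsf A^*=\mathsf A^*$ for $v\in V^-$. The operator $\mathsf A$ is normal, since it lies in a commutative von Neumann algebra. So the ranges of $\mathsf A$ and $\mathsf A^*$ have the same closure, which therefore lies in $\cH^S$. Hence $\mathsf A$ vanishes on $(\cH^S)^\perp$.
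\end{proof}

\subsection{Arbitrary subgroups: proof of Theorem \ref{thm:all}}

In Steps 1--4, $H$ is any closed subgroup and $\h$ is its Lie algebra. We say that \emph{the mass escapes} if $\bar\mu_{T,x_0}(f)\to0$ for all $x_0$ and all $f\in C_c(H\backslash G)$. In Steps 1--3 we assume that the mass does not escape.

\medskip\noindent\textbf{Step 1: $R$ normalizes a conjugate of $\h$.}
Let $w_\h$ span the line $\bigwedge^{\dim\h}\h$, and decompose the span of $\Ad(G)w_\h$ into weight spaces for $E$. By analyticity, for almost every $g$ the vector $\Ad(g^{-1})w_\h$ has a non-zero component in each weight space. Fix such a $g$.

Let $Y_j\in E^+$ be a sequence on which all non-zero differences of these weights, and all weights of $\fv^+$, tend to infinity in absolute value. Along a subsequence, one weight $\chi_*$ satisfies $(\chi-\chi_*)(Y_j)\to\infty$ for every other weight $\chi$. Then the lines $\R\Ad(e^{-Y_j}g^{-1})w_\h$ converge to a line in the $\chi_*$-weight space. That space is annihilated by $\fv^-$, by the minimality of $\chi_*$. So the limit line is fixed by $R$.

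If $Hge^{Y_j}$ has a limit point $Hg_1$, we conclude that $R$ normalizes $\Ad(g_1^{-1})\h$. Otherwise $Hge^Y$ leaves every compact set generically, for almost every $g$. In that case Lemma \ref{lem:fiber} with $Q=G$ shows that the mass escapes, a contradiction.

After conjugating $H$, we may therefore assume that $R\subseteq Q:=N_G(\h)^\circ$. Then $\cZ$ is closed in $H\backslash G$, and it is the quotient of $Q/H^\circ$ by a discrete subgroup. Let $m_\cZ$ be the measure induced by a left Haar measure on $Q/H^\circ$. Right translation by $q\in Q$ has constant Jacobian $j(q)=|\det(\Ad q^{-1}|_{\q/\h})|$.

\medskip\noindent\textbf{Step 2: $m_\cZ$ is invariant under $\exp E$.}
Write $j(e^Y)=e^{\chi_0(Y)}$. We first show that $\chi_0\ge0$ on $E^+$. For this it is enough to show that $\dim(\q/\h)_\gamma\le\dim(\q/\h)_{-\gamma}$ for every weight $\gamma$ of $E$ in $\fv^+$.

Let $X\in\q_\gamma$ be non-zero and orthogonal to $\h_\gamma$. Then $\theta X\in\fv^-\subseteq\q$. If $\theta X\in\h$, then $[[X,\theta X],X]\in\h_\gamma$, because $\h$ is an ideal of $\q$. This gives
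\[
0=\langle[[X,\theta X],X],X\rangle=-|[X,\theta X]|^2 .
\]
That is impossible, since $B([X,\theta X],Y)=-\gamma(Y)|X|^2$ for $Y\in E$. So $\theta$ induces an injection from $(\q/\h)_\gamma$ to $(\q/\h)_{-\gamma}$, as required.

If $\chi_0\ne0$, then $\chi_0(Y)\to+\infty$ generically. For $\varphi\in C_c(\cZ)$ we have $\|\varphi(\cdot\,e^Y)\|_1=e^{-\chi_0(Y)}\|\varphi\|_1$. So $\int\phi\,\Pi_T\varphi\,dm_\cZ\to0$ for bounded $\phi$, and by approximation for $\phi\in L^1$. By Lemma \ref{lem:fiber} the mass escapes, a contradiction. Thus $\chi_0=0$.

\medskip\noindent\textbf{Step 3: almost periodicity.}
The group $Q$ acts unitarily on $\cH=L^2(m_\cZ)$ by $\pi(q)\varphi=j(q)^{1/2}\varphi(\cdot\,q)$. We have $j=1$ on $\exp E$, and also on $S$, which is generated by unipotent elements. By Lemmata \ref{lem:fiber} and \ref{lem:mautner}, $\cH^S\ne0$, since otherwise the mass escapes.

Let $H_1$ be the closure of $(H\cap Q)S$, and let $m_1$ be the image of $m_\cZ$ on $H_1\backslash Q$. Since $S$ is normal, $\cH^S=L^2(m_1)$. By convolution, this space contains a non-zero continuous function. So $m_1$ is finite on some non-empty open set, and by relative invariance it is a Radon measure.

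As $\exp E$ is central modulo $S$, the group $\mathcal C=\overline{\exp(E)H_1}/H_1$ is a connected abelian Lie group. It acts properly on $H_1\backslash Q$ by left multiplication. This action extends the right action of $\exp E$, so it preserves $m_1$.

Suppose that $\mathcal C$ is not compact. Then it maps onto $\R$, and the composition $E\to\mathcal C\to\R$ is a non-zero linear form. By properness, $\pi(e^Y)\to0$ weakly on $\cH^S$, generically, and again the mass escapes. Hence $\mathcal C$ is compact, and $\cH^S$ has an orthonormal basis $(\varphi_j)$ with
\[
\pi(e^Y)\varphi_j=e^{\ii\chi_j(Y)}\varphi_j,\qquad\chi_j\in E^*.
\]
In particular, $|\varphi_1|^2m_\cZ$ is an $R$-invariant probability measure on $H\backslash G$.

Now fix $x_0$ and $f\in C_c(H\backslash G)$, and apply Lemma \ref{lem:fiber}. At a further cost of $\e\sup|f|$, uniformly in $T$, we may truncate the $\phi_w$ and discard a small set of $w$, so that $\|\phi_w\|_2$ and $\|f_w\|_2$ are bounded. By Lemma \ref{lem:mautner}, the double integral in Lemma \ref{lem:fiber} then equals
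\[
\sum_j\hat\omega_T(\chi_j)\int_\Omega\langle f_w,\varphi_j\rangle\langle\varphi_j,\phi_w\rangle\,dw+o(1).
\]
The coefficients of $\hat\omega_T(\chi_j)$ are absolutely summable. By Proposition \ref{prop:shape}(3), the sum is an almost periodic function of $t$, up to $o(1)$.

Every almost periodic function $u$ satisfies $\sup|u|=\limsup_{t\to\infty}|u(t)|$. So the functions just obtained converge uniformly as $\e\to0$. Their limit $u_f$ is the unique almost periodic function with $\bar\mu_{T,x_0}(f)=u_f(\log T)+o(1)$. The map $f\mapsto u_f(t)$ is linear and positive. It defines a measure $\nu_{x_0,t}$ of mass at most one, which does not involve $\Ga$.

\medskip\noindent\textbf{Step 4: an invariant measure prevents any loss of mass.}
Let $\sigma$ be an $R$-invariant probability measure on $H\backslash G$. Choose $(v^-,l,v^+)\in V^-\times L\times V^+$ at random, with a law equivalent to Haar measure. Let $\sigma'$ be the average of the translates $\sigma v^-lv^+$. It is equivalent to the smooth measures on $H\backslash G$.

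The translate $\sigma'e^Y$ is the average of the measures $\sigma l(e^{-Y}v^+e^Y)$. For fixed $v^+$, the element $e^{-Y}v^+e^Y$ stays bounded as $Y$ ranges over $E^+$. So the family $\{\sigma'e^Y:Y\in E^+\}$ is tight. The same holds for any absolutely continuous probability measure, since up to a small mass it is dominated by a multiple of $\sigma'$. By Lemma \ref{lem:fiber} with $Q=G$, the measures $\bar\mu_{T,x_0}$ are tight as $T\to\infty$. In particular the mass does not escape, and each $\nu_{x_0,t}$ has mass one.

Let $0\le f\in C_c(H\backslash G)$ be non-zero. Choose a compact set $\mathcal K$ with $\bar\mu_{T,x_0}(\mathcal K)\ge\frac12$ for large $T$. Then choose a compact $\mathcal B\subset G$ with $\inf_{y\in\mathcal K}\int_{\mathcal B}f(yb)\,db>0$. Since $G_T\mathcal B\subseteq G_{CT}$ for some $C$, Proposition \ref{prop:reg}(1) gives
\begin{equation}\label{eq:dense}
\liminf_{T\to\infty}\bar\mu_{T,x_0}(f)>0 .
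\end{equation}

\medskip\noindent\textbf{Conclusion.}
We have shown that the mass escapes exactly when there is no $R$-invariant probability measure. For non-discrete $H$, parts (1) and (2) now follow from Theorem \ref{thm:compare}. The density of orbits comes from \eqref{eq:dense}.

If $H$ is discrete and not a lattice, then $Q=S=G$ and $\cH^S=0$, so the mass escapes. The sets $\gamma\cO_\e$ are disjoint for small $\e$, and $\#\Ga_T\asymp\vol(G_T)$. Hence for $f\in C_c(H\backslash G)$ there is $f'\in C_c(H\backslash G)$ with $|\mu_{T,x_0}(f)|\ll\bar\mu_{CT,x_0}(f')\to0$. \qed

\subsection{The measures on the fibers: proof of Theorem \ref{thm:fibers}}

If $Y_1=\dots=Y_m$ on $E$, then $R\subseteq H$, and Theorem \ref{thm:all}(3) applies.

Otherwise let $Q$ be the connected group \eqref{eq:H} with $\De$ replaced by $\SL(m,\R)$. It contains $R$. Here $\cZ=\De\backslash\SL(m,\R)$, and we let $m_\cZ$ be its Haar probability measure. The image of $S$ in $\SL(m,\R)$ is normal and contains a root subgroup, so it is everything. Thus $L^2(m_\cZ)^S$ consists of the constants.

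For $f\in C_c(H\backslash G)$ put $\bar f(Hg)=\int_\cZ f(zg)\,dm_\cZ(z)$. This is a continuous function on the Grassmannian $Q\backslash G$. Each function $(f-\bar f)_w$ has mean zero on $\cZ$. By Lemmata \ref{lem:fiber} and \ref{lem:mautner}, $\bar\mu_{T,x_0}(f-\bar f)\to0$. By Theorem \ref{thm:all}(3) applied to $Q$, the averages of $\bar f$ converge to its integral against a probability measure on $Q\backslash G$. So the limit exists and has Haar conditional measures. If the balls are right $\SO(n)$-invariant, so is the limit, and this determines the measure on $Q\backslash G$. \qed

\subsection{Compact spaces: proof of Theorem \ref{thm:GO}}

The mass cannot escape, so all orbits are dense by Theorem \ref{thm:all}. Here $E=\fa$, $L=MA$ and $V^\pm=N^\pm$.

\emph{Part (1).} We use Witte's description of cocompact subgroups \cite[Main Theorem]{Wit90}. It gives a parabolic subgroup $P\supseteq H$ whose unipotent radical $U$ lies in $H$, and such that $\h/\mathfrak u$ is the direct sum of two pieces. The first is a sum of non-compact simple ideals of $\mathfrak p/\mathfrak u$. The second is a subalgebra of the sum of the center and the compact simple ideals.

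The group $H$ acts with determinant $\pm1$ on both pieces, so $H/U$ is unimodular. As $P/U$ is unimodular too, the compact space $\cZ=H\backslash P$ has a $P$-invariant probability measure $m_\cZ$. After conjugating we may assume that $P\supseteq P_0$. Take $Q=P$, and define the smooth measure
\[
\nu(f)=\int_K\int_\cZ f(zk)\,dm_\cZ(z)\,dk .
\]

Both $\nu$ and $\bar\mu_{T,x_0}$ are right $K$-invariant. So it suffices to prove that $\bar\mu_{T,x_0}(f)\to0$ when $f$ is continuous and $K$-invariant and $\nu(f)=0$. In Lemma \ref{lem:fiber} we have $h_w\in AK$. Thus each $f_w$ is $M$-invariant and has mean zero. By Lemma \ref{lem:mautner}, it remains to show that $\Pi_Tf_w'\to0$, where $f_w'$ is the projection of $f_w$ to $L^2(m_\cZ)^S$.

We have $P=SMA$, and $SM$ is normal in $P$ with abelian quotient. So $f_w'$ is a function of mean zero on the compact abelian group $P/\overline{HSM}$. Expand it in non-trivial characters $\zeta$, and write $\zeta(e^Y)=e^{\ii\chi(Y)}$ with $\chi\ne0$. Then $\Pi_T\zeta=\hat\omega_T(\chi)\zeta$, which tends to zero unless $\chi=c\rho$ with $c\ne0$. We rule this out.
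\begin{itemize}
\item If $P\ne P_0$, then $S$ contains $\exp\g_{\pm\alpha}$ for some simple root $\alpha$, and hence $\exp(\R\alpha^\vee)$. So $\chi(\alpha^\vee)=0$, whereas $\rho(\alpha^\vee)>0$.
\item If $P=P_0$ and $\chi=c\rho$, then $H\subseteq\ker\zeta=H_c$, contrary to the hypothesis.
\end{itemize}
This proves (1).

\emph{Part (2).} We may assume that $H\subseteq H_c$, and we take $x_0=H$. Define $\mathsf a(g)\in\fa$ by $g\in N^-e^{\mathsf a(g)}K$. Then $f(Hg)=e^{\ii c\rho(\mathsf a(g))}$ is a continuous $K$-invariant function on $H\backslash G$.

Almost every $k\in K$ lies in $N^-Me^{Z(k)}N^+$ for a unique $Z(k)\in\fa$. For such $k$ we have $\mathsf a(ke^Y)-Y\to Z(k)$ generically. By Proposition \ref{prop:shape},
\[
\bar\mu_{T,x_0}(f)=a(c)\,T^{\ii c\rho(Y_0)}\int_Ke^{\ii c\rho(Z(k))}\,dk+o(1).
\]
If $k$ is the $K$-component of $u\in N^+$, then $Z(k)=-\mathsf a(u)$. The standard formula for the measure on $M\backslash K$ \cite[Ch.~I, \S5]{Hel84} shows that the last integral is a positive multiple of
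\[
\int_{N^+}e^{-(2+\ii c)\rho(\mathsf a(u))}\,du .
\]
This is Harish-Chandra's integral for the $\mathbf c$-function, at a parameter whose real part $\rho$ is strictly dominant. By the Gindikin--Karpelevich formula \cite[Ch.~IV, \S6]{Hel84}, it is a non-zero multiple of a quotient of products of values of the Gamma function, at points with positive real part. So it is non-zero.

Since $a(c)\ne0$ and $c\rho(Y_0)\ne0$, the averages $\bar\mu_{T,x_0}(f)$ do not converge. By Theorem \ref{thm:compare}, neither do the averages $\mu_{T,x_0}(f)$. \qed

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{BKL26}
\bibitem[BG73]{BG73} Yu. Brudnyi and M. Ganzburg. \emph{On an extremal problem for polynomials in $n$ variables}. Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).
\bibitem[BKL26]{BKL26} M. Bersudsky, S. Kim and S. Lim. \emph{Irreducible $\SL_2(\R)$-action on projective $k$-lattices and Frobenius numbers}. arXiv:2611.23579.
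\bibitem[BS25]{BS25} M. Bersudsky and N. A. Shah. \emph{Limit distributions for $\SO(n,1)$ action on $k$-lattices in $\R^{n+1}$}. arXiv:2505.19413.
\bibitem[BX23]{BX23} M. Bersudsky and H. Xing. \emph{Limiting distribution of dense orbits in a moduli space of rank $m$ discrete subgroups in $(m+1)$-space}. arXiv:2307.12085.
\bibitem[DRS93]{DRS93} W. Duke, Z. Rudnick and P. Sarnak. \emph{Density of integer points on affine homogeneous varieties}. Duke Math. J. 71 (1993), 143--179.
\bibitem[EM93]{EM93} A. Eskin and C. McMullen. \emph{Mixing, counting, and equidistribution in Lie groups}. Duke Math. J. 71 (1993), 181--209.
\bibitem[GN10]{GN10} A. Gorodnik and A. Nevo. \emph{The ergodic theory of lattice subgroups}. Ann. of Math. Stud. 172, Princeton University Press, 2010.
\bibitem[GN14]{GN14} A. Gorodnik and A. Nevo. \emph{Ergodic theory and the duality principle on homogeneous spaces}. Geom. Funct. Anal. 24 (2014), 159--244.
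\bibitem[GO07]{GO07} A. Gorodnik and H. Oh. \emph{Orbits of discrete subgroups on a symmetric space and the Furstenberg boundary}. Duke Math. J. 139 (2007), 483--525. Numbering as in arXiv:math/0405515.
\bibitem[Gor03]{Gor03} A. Gorodnik. \emph{Lattice action on the boundary of $\SL(n,\R)$}. Ergodic Theory Dynam. Systems 23 (2003), 1817--1837.
\bibitem[GW07]{GW07} A. Gorodnik and B. Weiss. \emph{Distribution of lattice orbits on homogeneous varieties}. Geom. Funct. Anal. 17 (2007), 58--115.
\bibitem[Hel84]{Hel84} S. Helgason. \emph{Groups and geometric analysis}. Academic Press, 1984.
\bibitem[HM79]{HM79} R. Howe and C. C. Moore. \emph{Asymptotic properties of unitary representations}. J. Funct. Anal. 32 (1979), 72--96.
\bibitem[KM96]{KM96} D. Kleinbock and G. Margulis. \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}. Amer. Math. Soc. Transl. Ser. 2, 171 (1996), 141--172.
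\bibitem[KS09]{KS09} D. Kelmer and P. Sarnak. \emph{Strong spectral gaps for compact quotients of products of $\mathrm{PSL}(2,\R)$}. J. Eur. Math. Soc. 11 (2009), 283--313.
\bibitem[Led99]{Led99} F. Ledrappier. \emph{Distribution des orbites des r\'eseaux sur le plan r\'eel}. C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 61--64.
\bibitem[LS24]{LS24} Z. Lin and P. Sarkar. \emph{Finitary estimates for the distribution of lattice orbits in homogeneous spaces I: Riemannian metric}. arXiv:2403.01041.
\bibitem[Mau07]{Mau07} F. Maucourant. \emph{Homogeneous asymptotic limits of Haar measures of semisimple linear groups and their lattices}. Duke Math. J. 136 (2007), 357--399.
\bibitem[Oh05]{Oh05} H. Oh. \emph{Lattice action on finite volume homogeneous spaces}. J. Korean Math. Soc. 42 (2005), 635--653.
\bibitem[SS19]{SS19} O. Sargent and U. Shapira. \emph{Dynamics on the space of 2-lattices in 3-space}. Geom. Funct. Anal. 29 (2019), 890--948.
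\bibitem[Ven10]{Ven10} A. Venkatesh. \emph{Sparse equidistribution problems, period bounds and subconvexity}. Ann. of Math. 172 (2010), 989--1094.
\bibitem[Wit90]{Wit90} D. Witte. \emph{Cocompact subgroups of semisimple Lie groups}. Contemp. Math. 110 (1990), 309--313.
\end{thebibliography}

\end{document}
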